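\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Wss}{W^{\rm ss}}
\newcommand{\Wuu}{W^{\rm uu}}

\newtheorem{thmy}{Theorem}
\renewcommand{\thethmy}{\Alph{thmy}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The expansive model as a time change]{The expansive model of a geodesic flow\\ as a time change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gelfert and Ruggiero proved that the geodesic flow of a closed surface of higher genus without focal points has a time-preserving factor which is expansive, has a local product structure, and acts on a 3-manifold. We give a short proof. Averaging Busemann functions along hyperbolic geodesics exhibits the factor as an explicit time change of the hyperbolic geodesic flow. The argument needs only the absence of conjugate points. It also shortens their proof that the measure of maximal entropy is unique.
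\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a closed surface of genus greater than one, a metric without conjugate points has, at large scale, the same geodesics as a hyperbolic metric. This was found by Morse \cite{Mor}. Gromov \cite{Gro} and Ghys \cite{Ghy} turned the correspondence into a continuous map which sends orbits of one geodesic flow to orbits of the other. In general such a map cannot respect time, since corresponding closed geodesics have different lengths. Gelfert and Ruggiero \cite{GR} showed that time can be respected if the target is only asked to behave topologically like a hyperbolic flow.

A continuous flow $\phi_t\colon Y\to Y$ is \emph{time-preserving semi-conjugate} to a continuous flow $\psi_t\colon X\to X$ if $\chi\circ\phi_t=\psi_t\circ\chi$ for all $t$ and some continuous surjection $\chi\colon Y\to X$. The properties required of $\psi_t$ are the following.

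\begin{definition}
Let $\psi_t$ be a continuous flow without fixed points on a compact metric space $(X,d_X)$. It is \emph{expansive}, with constant $\varepsilon>0$, if the following holds. Whenever $\rho\colon\bR\to\bR$ is continuous, $\rho(0)=0$, and $d_X(\psi_tx,\psi_{\rho(t)}y)\le\varepsilon$ for all $t\in\bR$, one has $y=\psi_\tau x$ for some $|\tau|<\varepsilon$.

Let $\Wss_\varepsilon(x)$ be the set of $y$ for which $d_X(\psi_tx,\psi_ty)$ is at most $\varepsilon$ for $t\ge0$ and tends to $0$ as $t\to\infty$. Define $\Wuu_\varepsilon(x)$ in the same way using $\psi_{-t}$. The flow has a \emph{local product structure}%
\footnote{This is the usual form of the definition; compare \cite{Bow,Mam}. The arXiv version of \cite{GR} writes it with larger local sets, in which the distance need not tend to $0$. Existence of $\tau$ for the present sets implies existence for those. Uniqueness has to refer to the present sets, since otherwise it fails for every flow when $x=y$.}
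if for every small $\varepsilon>0$ there is $\delta>0$ such that, whenever $d_X(x,y)\le\delta$, exactly one $\tau\in[-\varepsilon,\varepsilon]$ satisfies $\Wss_\varepsilon(\psi_\tau x)\cap\Wuu_\varepsilon(y)\ne\emptyset$.
\end{definition}

The purpose of this note is a short proof of the following result.

\begin{thmy}\label{thm:A}
Let $(M,g)$ be a closed connected $C^\infty$ surface of genus greater than one without conjugate points. Then its geodesic flow $\phi_t\colon T_1M\to T_1M$ is time-preserving semi-conjugate to a continuous expansive flow $\psi_t$ with a local product structure, acting on a compact 3-manifold $X$ diffeomorphic to $T_1M$.
\end{thmy}

A surface without focal points has no conjugate points, and for such surfaces Theorem~\ref{thm:A} is the main theorem of \cite{GR}. The proof there collapses the strips of bi-asymptotic geodesics and then constructs a basis and charts for the quotient. It draws on the periodicity of flat strips, the minimality of the horocycle foliations, invariance of domain, and the smoothing of topological 3-manifolds. The method was extended to surfaces with continuous Green bundles in \cite{GR2}, to all higher genus surfaces without conjugate points by Mamani \cite{Mam}, and to higher dimensions by Mamani and Ruggiero \cite{MR}. Without continuity of the Green bundles, these works obtain $X$ only as a compact metric space. Whether it is a manifold is left open in \cite{Mam}; Remark~\ref{rem:quotient} shows that it is.

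The application given in \cite{GR} also becomes shorter.

\begin{thmy}\label{thm:B}
If, moreover, $(M,g)$ has no focal points, then $\phi_t$ has exactly one invariant probability measure of maximal entropy, and this measure is ergodic.
\end{thmy}

For nonpositive curvature this is due to Knieper \cite{Kni}. It is now also known without the assumption on focal points \cite{CKW,Mam}.

Our idea is to choose the manifold first and never form a quotient. We let $X$ be the unit tangent bundle of a hyperbolic metric, keep the hyperbolic orbits, and measure time along them with the Busemann functions of $g$. These functions need not be monotone along a hyperbolic geodesic, but their averages over a long interval are. This gives $\psi_t$ and $\chi$ at once (Section~\ref{sec:model}). Expansiveness is inherited from the hyperbolic flow. The stable sets contract because Busemann functions are Lipschitz, and the unstable sets are obtained by reversing geodesics (Section~\ref{sec:dynamics}). Apart from elementary hyperbolic geometry, the proof of Theorem~\ref{thm:A} quotes two classical results, due to Morse and to Green (Section~\ref{sec:prelim}). Both are also used in \cite{GR}.

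The tools have clear precedents. Averaging along orbits to gain monotonicity goes back to Fuller \cite{Ful} and is used by Gromov \cite{Gro}. Comparing two negatively curved metrics through Hopf coordinates and Busemann functions is standard; see \cite{ST}. The closest construction is that of Sambarino \cite{Sam}, based on work of Ledrappier \cite{Led}. It identifies the translation flow of a H\"older boundary cocycle of finite positive growth rate with a time change of the geodesic flow. Our cocycle is only shown to be continuous, and averaging takes the place of the H\"older theory. Continuous time changes whose periods are the translation lengths of a given metric were recently obtained by other means in \cite{CMR}. The contribution here is to see that one average gives the factor map, the manifold, and the local product structure together.

\section{Preliminaries}\label{sec:prelim}

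\noindent\emph{Standing assumption.}
The surface $(M,g)$ is as in Theorem~\ref{thm:A}. The genus condition means that $M$ has negative Euler characteristic. We fix a metric $g_0$ of constant negative curvature on $M$, scaled so that $g_0\ge4g$.
\medskip

Let $\tilde M$ be the universal covering, $\Gamma$ its deck group, and $o\in\tilde M$ a base point. The lifts of $g$ and $g_0$ define distances $d$ and $d_0$ on $\tilde M$, and for some $L>0$
\begin{equation}\label{eq:bilip}
 L^{-1}d_0\le d\le\tfrac12d_0 .
\end{equation}
Using $g_0$, we view $\tilde M$ as the Poincar\'e disk, with boundary circle $\partial\tilde M$. We write $\partial^2\tilde M$ for the space of ordered pairs of distinct boundary points.

Geodesics have unit speed and refer to $g$, unless they are called hyperbolic. The geodesic with initial vector $\theta$ is $\gamma_\theta$. As there are no conjugate points, every exponential map of $\tilde M$ is a diffeomorphism and every geodesic in $\tilde M$ is minimizing. A flow and its lift are denoted by the same letter.

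\subsection{Endpoints and Busemann functions}

\begin{theorem}[Morse \cite{Mor}; see also {\cite[Chapter III.H]{BH}}]\label{thm:morse}
Every geodesic $\gamma_\theta$ in $\tilde M$ converges, as $t\to\pm\infty$, to distinct points $\theta^\pm\in\partial\tilde M$, and every pair in $\partial^2\tilde M$ arises in this way. There is $Q>0$ such that every geodesic segment, ray, or line lies within Hausdorff $d$-distance $Q$ of the hyperbolic one with the same endpoints.
\end{theorem}

\begin{theorem}[Green \cite{Gre54,Gre56}; see also {\cite[Section 2]{CKW}}]\label{thm:green}
If $\theta\ne\theta'$ are unit vectors at the same point of $\tilde M$, then $d(\gamma_\theta(t),\gamma_{\theta'}(t))\to\infty$ as $t\to\infty$.
\end{theorem}

The next lemma is known (compare \cite{Ebe,Pes,CKW}). We derive it from these two theorems.

\begin{lemma}\label{lem:busemann}
The maps $\theta\mapsto\theta^\pm$ are continuous. For $\xi\in\partial\tilde M$ and $p,q\in\tilde M$ the limit
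\[
 b_\xi(p,q):=\lim_{z\to\xi}\big(d(p,z)-d(q,z)\big)
\]
exists, and it is continuous in $(\xi,p,q)$.
\end{lemma}

\begin{proof}
For $p\in\tilde M$ and $z\ne p$ in the closed disk, let $V(p,z)$ be the initial vector of the geodesic from $p$ to $z$. For $z\in\tilde M$ this vector is well defined, is continuous in $(p,z)$, and equals $-\nabla_pd(\cdot,z)$.

For $z=\xi\in\partial\tilde M$ there is at most one such vector. Indeed, two rays from $p$ to $\xi$ are within Hausdorff distance $2Q$. Being minimizing, they are $4Q$-close at equal times, so they coincide by Theorem~\ref{thm:green}.

Let $(p_n,z_n)\to(p,\xi)$, and let $\theta$ be an accumulation point of $V(p_n,z_n)$. The hyperbolic geodesics from $p_n$ to $z_n$ converge to the hyperbolic ray from $p$ to $\xi$. By Theorem~\ref{thm:morse}, $\gamma_\theta([0,\infty))$ lies within distance $Q$ of this ray, so $\theta^+=\xi$. Applied with $z_n\in\tilde M$, this shows that $V(p,\xi)$ exists. Applied to arbitrary sequences, it shows that $V$ is continuous. Thus $V\colon\tilde M\times\partial\tilde M\to T_1\tilde M$ is a proper continuous bijection, hence a homeomorphism. So $\theta^+$ and $\theta^-=(-\theta)^+$ are continuous.

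Finally, let $\sigma\colon[0,1]\to\tilde M$ run along the segment from $p$ to $q$ at constant speed. For $z\in\tilde M$ off this segment,
\[
 d(p,z)-d(q,z)=\int_0^1 g\big(V(\sigma(u),z),\sigma'(u)\big)\,du .
\]
The right side is defined and continuous in $(z,p,q)$ also for $z\in\partial\tilde M$.
\end{proof}

The definition gives, for $\alpha\in\Gamma$ and $t\in\bR$,
\begin{equation}\label{eq:b}
\begin{aligned}
 b_\xi(p,q)+b_\xi(q,r)&=b_\xi(p,r),&\qquad |b_\xi(p,q)|&\le d(p,q),\\
 b_{\alpha\xi}(\alpha p,\alpha q)&=b_\xi(p,q),& b_{\theta^+}(\gamma_\theta(0),\gamma_\theta(t))&=t.
\end{aligned}
\end{equation}

\subsection{The hyperbolic geodesic flow}

Let $X$ and $\bar X$ be the $g_0$-unit tangent bundles of $M$ and $\tilde M$, with covering map $\Pi\colon\bar X\to X=\bar X/\Gamma$. Rescaling vectors is a diffeomorphism from $X$ to $T_1M$. Let $\phi^0_s$ be the geodesic flow of $g_0$. For $x\in\bar X$, let $c_x$ be the hyperbolic geodesic with initial vector $x$, and let $x^\pm$ be its endpoints. Put $T:=4LQ$ and, as in \cite{Kni},
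\[
 D(x,y):=\max_{0\le s\le T}d_0(c_x(s),c_y(s)).
\]
This is a $\Gamma$-invariant metric which induces the topology of $\bar X$, and $D(x,\phi^0_sx)=|s|$. Let $d_X$ be the quotient metric on $X$. Let $r_0$ be the minimum of $T$ and the injectivity radius of $(M,g_0)$. We use three elementary facts.
\begin{enumerate}
\item[(H1)] Assign to $x$ the pair $(x^-,x^+)$ and the signed hyperbolic distance to $c_x(0)$ from the point of $c_x$ that is $d_0$-nearest to $o$. This is a homeomorphism $\bar X\to\partial^2\tilde M\times\bR$, and it turns $\phi^0_s$ into translation by $s$.
\item[(H2)] If $x^+=y^+$, then $D(\phi^0_sx,\phi^0_sy)$ is nonincreasing in $s$, and there is $r\in\bR$ with $D(\phi^0_sx,\phi^0_{s+r}y)\to0$ as $s\to\infty$.
\item[(H3)] Suppose that two continuous curves in $\bar X$ satisfy $D(x(0),y(0))<r_0$, and that $d_X(\Pi x(t),\Pi y(t))<r_0$ on an interval containing $0$. Then $D(x(t),y(t))=d_X(\Pi x(t),\Pi y(t))$ on that interval.
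\end{enumerate}
For (H3), note that $\Pi$ preserves distances up to $r_0$, so $D(x(t),y(t))$ never takes the value $r_0$.

\section{The model flow and the semi-conjugacy}\label{sec:model}

For $\theta\in T_1\tilde M$ and $x\in\bar X$ put
\[
 B(\theta):=b_{\theta^+}(o,\gamma_\theta(0)),\qquad
 \beta(x):=\frac1T\int_0^Tb_{x^+}(o,c_x(s))\,ds .
\]
Both formulas use the Busemann functions of $g$. By Lemma~\ref{lem:busemann},
\[
 G(\theta):=(\theta^-,\theta^+,B(\theta)),\qquad H(x):=(x^-,x^+,\beta(x))
\]
are continuous maps into $\partial^2\tilde M\times\bR$.

\begin{theorem}\label{thm:model}
The map $H\colon\bar X\to\partial^2\tilde M\times\bR$ is a homeomorphism. The flow and the map
\[
 \psi_t(x):=H^{-1}(x^-,x^+,\beta(x)+t),\qquad \bar\chi:=H^{-1}\circ G
\]
descend to a continuous flow $\psi_t$ on $X$, with the same oriented orbits as $\phi^0_s$, and to a continuous surjection $\chi\colon T_1M\to X$ with $\chi\circ\phi_t=\psi_t\circ\chi$.
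\end{theorem}

The proof rests on the fact that $\beta$ increases along hyperbolic orbits. Differentiating the integral gives
\begin{equation}\label{eq:a}
 \frac{d}{ds}\beta(\phi^0_sx)=a(\phi^0_sx),\qquad\text{where}\quad a(x):=\frac1T\,b_{x^+}(c_x(0),c_x(T)).
\end{equation}
The function $a$ is continuous and $\Gamma$-invariant.

\begin{lemma}\label{lem:speed}
We have $\frac1{2L}\le a\le\frac12$.
\end{lemma}

\begin{proof}
Let $p=c_x(0)$ and $s\ge0$. By Theorem~\ref{thm:morse}, the geodesic ray from $p$ to $x^+$ contains a point $q$ with $d(q,c_x(s))\le Q$. Since $b_{x^+}(p,q)=d(p,q)$, \eqref{eq:b} gives
\begin{equation}\label{eq:coarse}
 d(p,c_x(s))-2Q\le b_{x^+}(p,c_x(s))\le d(p,c_x(s)).
\end{equation}
For $s=T=4LQ$, by \eqref{eq:bilip}, the left side is at least $T/L-2Q=T/(2L)$ and the right side is at most $T/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
In the coordinates (H1), the continuous map $H$ sends each line $\{(\eta,\xi)\}\times\bR$ to itself, with derivative between $\frac1{2L}$ and $\frac12$. Hence $H$ is a homeomorphism, and $\psi_t$ is a continuous flow with the same oriented orbits as $\phi^0_s$.

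By \eqref{eq:b}, $B(\phi_t\theta)=B(\theta)+t$, so $\bar\chi\circ\phi_t=\psi_t\circ\bar\chi$. Since every pair of endpoints occurs, this also shows that $G$ and $\bar\chi$ are onto.

For $\alpha\in\Gamma$ we have $b_{\alpha\xi}(o,\alpha p)=b_\xi(o,p)+b_\xi(\alpha^{-1}o,o)$. The last term does not depend on $p$, so averaging leaves it unchanged. Thus $G$ and $H$ both turn $\alpha$ into the same map
\[
 (\eta,\xi,t)\mapsto\big(\alpha\eta,\alpha\xi,t+b_\xi(\alpha^{-1}o,o)\big),
\]
which commutes with translations in $t$. Therefore $\bar\chi$ and $\psi_t$ commute with $\Gamma$, and both descend.
\end{proof}

\begin{remark}\label{rem:quotient}
We have $\bar\chi(\theta)=\bar\chi(\theta')$ exactly when $\gamma_\theta$ and $\gamma_{\theta'}$ have the same endpoints (that is, are bi-asymptotic) and start on the same horocycle centered at $\theta^+$. So the fibers of $\chi$ are the equivalence classes used in \cite{GR,GR2,Mam}. Since $T_1M$ is compact, $\chi$ induces a homeomorphism from the quotient space of those papers onto $X$, which conjugates their quotient flow to $\psi_t$.
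\end{remark}

\section{The dynamics of the model flow}\label{sec:dynamics}

\begin{theorem}\label{thm:dynamics}
The flow $\psi_t$ on $(X,d_X)$ has the following properties.
\begin{enumerate}
\item[(i)] It is expansive, and every $\varepsilon\in(0,r_0)$ is an expansivity constant.
\item[(ii)] It has a local product structure.
\end{enumerate}
\end{theorem}

As $\varepsilon$ may be arbitrarily small, (i) also gives expansiveness in the sense of Bowen and Walters \cite{BW}. The proof uses two estimates in $\bar X$:
\begin{align}
 |\beta(x)-\beta(y)|&\le\tfrac12D(x,y)&&\text{if $x^+=y^+$,}\label{eq:lip}\\
 D(x,y)&\le2L\,|\beta(x)-\beta(y)|&&\text{if $x$ and $y$ lie on one orbit.}\label{eq:orbit}
\end{align}
The first follows from $|b_\xi|\le d\le\frac12d_0$, and the second from \eqref{eq:a} and Lemma~\ref{lem:speed}.

\subsection{Expansiveness}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics} (i)]
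Let $\rho$ be continuous with $\rho(0)=0$, and suppose that $d_X(\psi_t\Pi x,\psi_{\rho(t)}\Pi y)\le\varepsilon<r_0$ for all $t$. Choose the lifts $x,y$ so that $D(x,y)\le\varepsilon$. By (H3), the whole line $c_x$ stays within bounded distance of $c_y$. So the two hyperbolic lines coincide as sets. They have the same orientation, since otherwise $D(x,y)\ge T\ge r_0$. Hence $y=\psi_\tau x$ with $\tau=\beta(y)-\beta(x)$, and $|\tau|\le\varepsilon/2$ by \eqref{eq:lip}.
\end{proof}

\subsection{Stable and unstable sets}

For $x\in\bar X$ let
\[
 S(x):=\{y\in\bar X\colon y^+=x^+,\ \beta(y)=\beta(x)\}.
\]

\begin{lemma}\label{lem:stable}
We have $y\in S(x)$ if and only if $D(\psi_tx,\psi_ty)\to0$ as $t\to\infty$. In this case $D(\psi_tx,\psi_ty)\le(1+L)D(x,y)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The difference $\beta(\psi_tx)-\beta(\psi_ty)$ does not depend on $t$. If the distance tends to $0$, then $x^+=y^+$, and the difference vanishes by \eqref{eq:lip}.

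Conversely, let $y\in S(x)$, and let $w$ be any point on the orbit of $y$. By \eqref{eq:orbit} and \eqref{eq:lip},
\[
 D(w,\psi_ty)\le2L\,|\beta(w)-\beta(\psi_ty)|=2L\,|\beta(w)-\beta(\psi_tx)|\le L\,D(w,\psi_tx).
\]
So $D(\psi_tx,\psi_ty)$ is at most $1+L$ times the distance from $\psi_tx$ to the orbit of $y$. By (H2), that distance is at most $D(x,y)$ for $t\ge0$, and it tends to $0$.
\end{proof}

To treat negative times we carry the reversal $\theta\mapsto-\theta$ over to $\bar X$. The function $k$ in the next proof is twice the usual Gromov product.

\begin{lemma}\label{lem:flip}
There is a uniformly continuous involution $J$ of $\bar X$ which commutes with $\Gamma$ and satisfies $(Jx)^\pm=x^\mp$ and $J\circ\psi_t=\psi_{-t}\circ J$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a geodesic from $\eta$ to $\xi$, and let $p=\gamma(0)$. For $q\in\tilde M$ and $t>0$,
\[
 d(p,\gamma(-t))+d(p,\gamma(t))=2t\le d(q,\gamma(-t))+d(q,\gamma(t)).
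\]
Letting $t\to\infty$ gives $b_\eta(p,q)+b_\xi(p,q)\le0$. Hence
\[
 k(\eta,\xi):=\max_{q\in\tilde M}\big(b_\eta(o,q)+b_\xi(o,q)\big)
\]
is attained at every point of every geodesic from $\eta$ to $\xi$. In particular, $B(-\theta)+B(\theta)=k(\theta^-,\theta^+)$. By Theorem~\ref{thm:morse}, for $(\eta,\xi)$ in a compact set the maximum can be taken over one compact ball. So $k$ is continuous.

It follows that
\[
 J(x):=H^{-1}\big(x^+,x^-,k(x^-,x^+)-\beta(x)\big)
\]
is continuous and satisfies $J(\bar\chi(\theta))=\bar\chi(-\theta)$. Since $\bar\chi$ is onto, $J$ inherits the stated identities from $\theta\mapsto-\theta$. It is uniformly continuous because it commutes with the cocompact group of isometries $\Gamma$.
\end{proof}

Put $U(y):=J(S(Jy))$. By the last two lemmas, $z\in U(y)$ if and only if $D(\psi_{-t}y,\psi_{-t}z)\to0$ as $t\to\infty$. Moreover, if $\omega$ is a nondecreasing modulus of continuity for $J$, then
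\begin{equation}\label{eq:unstable}
 D(\psi_{-t}y,\psi_{-t}z)\le\omega\big((1+L)\,\omega(D(y,z))\big)\qquad\text{for $z\in U(y)$, $t\ge0$.}
\end{equation}

\subsection{Local product structure}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics} (ii)]
Let $x,y\in\bar X$ with $x^+\ne y^-$. The condition $z\in S(\psi_\tau x)\cap U(y)$ says that $z^+=x^+$, $z^-=y^-$, $\beta(Jz)=\beta(Jy)$, and $\beta(z)=\beta(x)+\tau$. So it has exactly one solution $(z,\tau)$, namely
\begin{equation}\label{eq:bracket}
 z=JH^{-1}\big(x^+,y^-,\beta(Jy)\big),\qquad \tau=\beta(z)-\beta(x).
\end{equation}
This solution is continuous on the open neighborhood $\{x^+\ne y^-\}$ of the diagonal. By uniqueness it is $\Gamma$-equivariant, and it equals $(x,0)$ when $y=x$. Since $X$ is compact, the solution is defined whenever $D(x,y)$ is small enough, and $|\tau|$, $D(z,\psi_\tau x)$, and $D(z,y)$ tend to $0$ uniformly as $D(x,y)\to0$.

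Fix $\varepsilon>0$ with $(2+2L)\varepsilon<r_0$. By Lemma~\ref{lem:stable} and \eqref{eq:unstable}, there is $\delta\in(0,\varepsilon)$ such that $D(x,y)\le\delta$ implies
\[
 |\tau|\le\varepsilon\quad\text{and}\quad \Pi z\in\Wss_\varepsilon(\psi_\tau\Pi x)\cap\Wuu_\varepsilon(\Pi y).
\]
Any two $\delta$-close points of $X$ have such lifts $x,y$. This proves existence.

For uniqueness, let $|\tau'|\le\varepsilon$ and take a point of $\Wss_\varepsilon(\psi_{\tau'}\Pi x)\cap\Wuu_\varepsilon(\Pi y)$. Let $z'$ be a lift of it with $D(z',y)\le\varepsilon$. By \eqref{eq:orbit},
\[
 D(z',\psi_{\tau'}x)\le\varepsilon+\delta+2L\varepsilon<r_0 .
\]
So (H3) applies to the forward orbits of $z'$ and $\psi_{\tau'}x$, and to the backward orbits of $z'$ and $y$. It gives $z'\in S(\psi_{\tau'}x)\cap U(y)$. Hence $(z',\tau')$ is the solution \eqref{eq:bracket}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
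The manifold $X$ is diffeomorphic to $T_1M$ by its definition. Theorems~\ref{thm:model} and~\ref{thm:dynamics} give the remaining assertions.
\end{proof}

\begin{remark}
The dimension entered only through the existence of $g_0$ and Theorem~\ref{thm:green}. Theorem~\ref{thm:morse} and (H1)--(H3) hold for a background metric of variable negative curvature in any dimension. So the same proof gives a model on $T_1M$ for every closed manifold without conjugate points which admits a metric of negative curvature and satisfies the conclusion of Theorem~\ref{thm:green}.
\end{remark}

\section{Measures of maximal entropy}\label{sec:entropy}

In this section $(M,g)$ has no focal points. Measures are Borel probability measures, and the entropy of a flow is that of its time-one map. We quote four classical results.
\begin{enumerate}
\item[(E1)] (Franco \cite{Fra}; see also \cite{CT}.) Let $f\colon X\to\bR$ be continuous and have the \emph{Bowen property}: for some $\varepsilon,K>0$ and all $s\ge0$,
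\[
 \Big|\int_0^s\big(f(\phi^0_ux)-f(\phi^0_uy)\big)\,du\Big|\le K
\]
whenever $d_X(\phi^0_ux,\phi^0_uy)<\varepsilon$ for $0\le u\le s$. Then exactly one $\phi^0$-invariant measure $m$ maximizes $h_m(\phi^0)+\int f\,dm$.
\item[(E2)] (Abramov \cite{Abr}; see also \cite[Section 2]{Sam}.) For the time change given by \eqref{eq:a}, the map $m\mapsto m_a:=a\,m/\int a\,dm$ is a bijection from $\phi^0$-invariant to $\psi$-invariant measures, and $h_{m_a}(\psi)=h_m(\phi^0)/\int a\,dm$.
\item[(E3)] (Flat strip theorem \cite[Theorem 7.3]{Pes}.) Two bi-asymptotic geodesics in $\tilde M$ with different images bound a flat strip.
\item[(E4)] (Ruelle \cite{Rue}.) A $\phi$-invariant measure whose Lyapunov exponents all vanish has zero entropy.
\end{enumerate}

\subsection{The model flow}

The reduction to an equilibrium state in the next proof is the usual one for time changes, as in \cite[Section 2]{Sam}.

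\begin{lemma}\label{lem:mme}
The number $h:=\sup_\nu h_\nu(\psi)$ is positive and finite, and exactly one $\psi$-invariant measure $\nu_\psi$ attains it.
\end{lemma}

\begin{proof}
The flow $\phi^0$ has finite positive entropy, so $0<h<\infty$ by (E2) and Lemma~\ref{lem:speed}. Again by (E2),
\[
 h_m(\phi^0)-h\int a\,dm=\big(h_{m_a}(\psi)-h\big)\int a\,dm .
\]
The supremum over $m$ is $0$, and $m$ attains it exactly when $h_{m_a}(\psi)=h$. By (E1) with $f=-ha$, it suffices to show that $a$ has the Bowen property.

For $x\in\bar X$ we have $|\beta(x)-b_{x^+}(o,c_x(0))|\le T/2$. Together with \eqref{eq:a} and \eqref{eq:coarse}, this gives
\[
 \Big|\int_0^sa(\phi^0_ux)\,du-d(c_x(0),c_x(s))\Big|\le T+2Q\qquad\text{for }s\ge0 .
\]
By (H3), two orbit segments in $X$ which stay less than $r_0$ apart have lifts which do the same. The distances $d(c_x(0),c_x(s))$ for these two lifts differ by at most $r_0$. So the Bowen property holds with $\varepsilon=r_0$ and $K=2T+4Q+r_0$.
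\end{proof}

\subsection{The geodesic flow}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\cH\subset T_1M$ be the closed invariant set of vectors along whose geodesics the curvature vanishes identically, and let $\cR$ be its complement. Two distinct vectors with the same image under $\bar\chi$ define bi-asymptotic geodesics. These have different images, because $B$ is injective on each orbit. So by (E3), $\chi$ is injective on $\cR$, and hence maps $\cR$ Borel isomorphically onto a Borel subset of $X$.

Along geodesics tangent to $\cH$, Jacobi fields grow at most linearly. By (E4), every ergodic $\phi$-invariant measure $\mu$ of positive entropy therefore has $\mu(\cR)=1$. For such $\mu$ and every Borel set $E\subset T_1M$,
\begin{equation}\label{eq:lift}
 h_\mu(\phi)=h_{\chi_*\mu}(\psi)\le h,\qquad \mu(E)=(\chi_*\mu)\big(\chi(E\cap\cR)\big).
\end{equation}
By ergodic decomposition, no $\phi$-invariant measure has entropy above $h$.

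Since $\chi$ is a continuous surjection of compact metric spaces, some measure on $T_1M$ projects to $\nu_\psi$. Any limit of its time averages is invariant and still projects to $\nu_\psi$, so it has entropy at least $h$. Thus a measure of maximal entropy exists, and its entropy is $h$.

Almost every ergodic component $\mu$ of any such measure has entropy $h>0$. By \eqref{eq:lift} and Lemma~\ref{lem:mme}, $\chi_*\mu=\nu_\psi$, and then \eqref{eq:lift} determines $\mu$. So the measure of maximal entropy is unique and ergodic.
\end{proof}

\section*{Notations}
\[
\begin{array}{ccccc}
 (T_1\tilde M,\phi_t)&\xrightarrow{\ \bar\chi\ }&(\bar X,\psi_t)&\xrightarrow[\cong]{\ H\ }&(\partial^2\tilde M\times\bR,\ \text{translation})\\[1mm]
 \downarrow&&\phantom{\Pi}\downarrow\Pi&&\\[1mm]
 (T_1M,\phi_t)&\xrightarrow{\ \chi\ }&(X,\psi_t)&&G=H\circ\bar\chi
\end{array}
\]

\end{document}
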